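\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\ca}{\mathcal}
\newcommand{\on}{\operatorname}

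\begin{document}
\title{Convexity and equivalence theorems for Manin pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\dd,\g)$ be an arbitrary Manin pair, and let $M$ be a connected quasi-symplectic $G$-space with moment map in $D/G$, or in any other homogeneous moment map target. The connected group $G$ need not be compact or reductive; we assume that its action and the moment map are proper. We prove a \emph{Convexity Theorem}, describing the moment map image by a convex, locally polyhedral set. We also prove an \emph{Equivalence Theorem}: a covering of $M$ is Morita equivalent to a space for a compact group, with a moment map that combines an ordinary one and a twisted group-valued one. Applications include Kirwan's theorem for proper actions of all connected Lie groups, and a convexity theorem for fusion products of $\on{U}(p,q)$-orbits.
\end{abstract}
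\maketitle
\tableofcontents

\section{Introduction}

A Manin pair $(\dd,\g)$ consists of a metrized Lie algebra $\dd$ and a Lagrangian Lie subalgebra $\g$. Alekseev and Kosmann-Schwarzbach \cite{AKS} attached a theory of moment maps to every such pair. For a corresponding pair of Lie groups $(D,G)$, these moment maps take values in $D/G$. Ordinary moment maps, the moment maps for Poisson Lie group actions, and the group-valued moment maps of \cite{AMM} arise from particular choices. Bursztyn and Crainic \cite{BC} recast the theory in terms of Dirac geometry. Meinrenken and Tawfik \cite{MT} developed it for more general \emph{moment map targets} $\Q$, such as $D/L$ for a closed Lagrangian subgroup $L$, and gave a direct construction of \v{S}evera's fusion product \cite{Sev}.

Two basic questions arise. Do these moment maps have convexity properties? And how much of their geometry goes beyond the ordinary and the group-valued theories? For special pairs with compact $G$ the answers are well known. Kirwan's convexity theorem \cite{Kir} was extended to Poisson actions by Flaschka and Ratiu \cite{FR}, and Alekseev \cite{Al} showed that this case is equivalent to the ordinary one. Convexity for group-valued moment maps was proved in \cite{AMM}, and for twisted conjugation in \cite{Kn2,Me}. In a general Manin pair, however, $G$ is neither compact nor reductive, and its orbit space in $\Q$ need not be Hausdorff.

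We answer both questions for all Manin pairs, under a properness assumption on the space. Let $G$ be a connected Lie group, $\Q$ a target on which the $\dd$-action is complete, and $M$ a connected quasi-symplectic $G$-space with moment map $\Phi\colon M\to\Q$. Suppose that the action on $M$ and the map $\Phi$ are proper. Pick $q_0\in\Phi(M)$ and a maximal torus $T$ of its stabilizer. Exponentiating a suitable copy of $\tf^*$ inside $\dd$ gives a map $e\colon\tf^*\to\Q$ with $e(0)=q_0$. The \emph{Convexity Theorem} \ref{th:convex} states that
\[ \Phi(M)=G\cdot e(\Delta) \]
for a closed, convex, locally polyhedral set $\Delta\subset\tf^*$. The points of $\Delta$ parametrize the reduced spaces of a covering $\wt M\to M$, and these reduced spaces are connected.

The \emph{Equivalence Theorem} \ref{th:equiv} states that $\wt M$ is Morita equivalent to a space $M'$ for a \emph{compact} group $K$, with a proper moment map
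\[ \Phi'\colon M'\to \kk_0^*\times K_1. \]
Here $K$ is a finite quotient of $K_0\times K_1$, the group $K_1$ is simply connected, and the action on $K_1$ is by twisted conjugation. The spaces $\wt M$ and $M'$ have the same orbit space, the same set $\Delta$, and the same reduced spaces. Thus, up to coverings, the proper spaces of all Manin pairs are accounted for by compact groups and twisted loop groups.

The covering is needed in general, as circle-valued moment maps show. It is trivial in the familiar cases. In particular, we obtain Kirwan's theorem, including connectedness of the fibers, for proper Hamiltonian actions of any connected Lie group with proper moment map. Applied to fusion products, the Convexity Theorem shows that the pseudo-unitary singular values of a product of expanding matrices fill out a convex set. On the other hand, the fibers of $\Phi$ itself can be disconnected even when $\Q$ is simply connected.

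The closest earlier work is that of Zung \cite{Zu} on proper quasi-symplectic groupoids; see also \cite{CFM}. Zung showed that their orbit spaces carry integral affine structures for which moment maps are locally convex, and deduced global convexity under further hypotheses. The local picture in Section \ref{sec:local} is a direct version of his. For ordinary moment maps of noncompact groups, convexity theorems were obtained by Hilgert, Neeb and Plank \cite{HNP} and by Weinstein \cite{We}. Weinstein treats semisimple groups and allows moment maps that are proper only onto an open subset, a variant that we do not consider.

What is new here is global. The $\dd$-action provides the section $e$ over all of $\tf^*$, and the stabilizers depend analytically on the parameter. The first fact replaces any hypothesis on the affine structure. The second forces the walls of $\Delta$ to form a Dynkin diagram with components of finite or affine type. The passage from local to global convexity then follows the principle of Condevaux, Dazord and Molino \cite{CDM}. The gluing argument for the Equivalence Theorem adapts the gerbe method which Knop \cite{Kn1,Kn2} used for multiplicity free spaces.

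The article is organized as follows. Section \ref{sec:local} describes targets and their spaces near points with compact stabilizer. Section \ref{sec:chamber} constructs the section $e$ and the covering. The two main theorems are proved in Sections \ref{sec:convex} and \ref{sec:equiv}, and Section \ref{sec:examples} contains applications. The appendix lists the standard results that we use.

\section{Moment map targets and cross-sections}\label{sec:local}

\subsection{Quasi-symplectic spaces}
We follow \cite[Sections 2 and 3]{MT}. Throughout, $G$ is a \emph{connected} Lie group and $(\dd,\g)$ is a $G$-equivariant Manin pair. A \emph{moment map target} is a manifold $\Q$ with a transitive action $\zeta\mapsto\zeta_\Q$ of $\dd$ whose stabilizers $\dd_q$ are Lagrangian, and with a $G$-action integrating the action of $\g$. We call $\Q$ \emph{complete} if all the vector fields $\zeta_\Q$ are complete. This is the case for all homogeneous spaces $D/L$.

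A \emph{splitting} is a form $\alpha\in\Omega^1(\Q,\dd)$ giving an isotropic right inverse to the action. It determines a closed 3-form $\eta$ on $\Q$. Writing $\alpha^\xi=\la\alpha,\xi\ra$, one has
\begin{equation}\label{eq:pair}
\iota(\zeta_\Q)\alpha^\xi+\iota(\xi_\Q)\alpha^\zeta=\la\zeta,\xi\ra,\qquad \zeta,\xi\in\dd.
\end{equation}
Splittings form an affine space over $\Omega^2(\Q)$, so a subgroup of $G$ that acts properly preserves some splitting. For $\xi$ in the Lie algebra of such a subgroup,
\begin{equation}\label{eq:inv}
\dif\alpha^\xi+\iota(\xi_\Q)\eta=0.
\end{equation}
A quasi-symplectic $G$-space with $\Q$-valued moment map, or \emph{$\Q$-space} for short, is a $G$-manifold $M$ with a 2-form $\omega$ and an equivariant map $\Phi\colon M\to\Q$ such that
\begin{enumerate}[label=(\roman*)]
\item $\dif\omega=-\Phi^*\eta$,
\item $\iota(\xi_M)\omega=-\Phi^*\alpha^\xi$ for $\xi\in\g$,
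\item $\ker\omega\cap\ker T\Phi=0$.
\end{enumerate}
A change of splitting adds to $\omega$ the pullback of a 2-form on $\Q$. By \eqref{eq:inv}, $\omega$ is invariant under any connected subgroup preserving the splitting. Reversing the metric gives a target $\Q^{\on{op}}$, for which $\alpha^\xi$ and $\eta$ change sign.

\begin{definition}
A $\Q$-space $M$ is \emph{proper} if $G$ acts properly on $M$ and $\Phi$ is a proper map.
\end{definition}

In this case $X=\Phi(M)$ is closed, and $G$ acts properly on $X$. Indeed, for compact $C\subset X$, the conditions $gC\cap C\neq\emptyset$ and $g\Phi^{-1}(C)\cap\Phi^{-1}(C)\ne\emptyset$ are equivalent.

\subsection{Slices}
Call $q\in\Q$ \emph{stable} if the identity component $H=G_q^0$ of its stabilizer is compact.

\begin{lemma}\label{lem:slice}
Let $q$ be stable, and fix an $H$-invariant splitting. There exist an $H$-invariant submanifold $S$ through $q$, an equivariant diffeomorphism $\mu$ from $S$ onto an invariant open ball $B\subset\h^*$ with $\mu(q)=0$, and an invariant form $\varpi\in\Omega^2(S)$, with the following properties. The map $G\times_HS\to\Q$ is a local diffeomorphism, and on $S$,
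\begin{equation}\label{eq:slice}
\eta=\dif\varpi,\qquad \alpha^\xi=\dif\la\mu,\xi\ra+\iota(\xi_S)\varpi\qquad(\xi\in\h).
\end{equation}
\end{lemma}
\begin{proof}
Let $S$ be a small invariant disk through $q$ whose tangent space at $q$ is complementary to the orbit. Then $G\times_HS\to\Q$ is a local diffeomorphism. Choose an invariant primitive $\varpi$ of $\eta$ on $S$. By \eqref{eq:inv}, the 1-form $\alpha^\xi-\iota(\xi_S)\varpi$ is closed. Its primitive vanishing at $q$ defines $\la\mu,\xi\ra$, and $\mu$ is equivariant. By \eqref{eq:pair}, the differential of $\mu$ at $q$ is given by the pairing between $T_qS\cong\dd/(\g+\dd_q)$ and $\h=\g\cap\dd_q=(\g+\dd_q)^\perp$. It is therefore invertible, and it remains to shrink $S$.
\end{proof}

We call $(S,\mu)$ a \emph{slice} at $q$. A change of splitting affects only $\varpi$. For $s=\mu^{-1}(\nu)$ we have $G_s^0=H_\nu$, since coadjoint stabilizers of $H$ are connected. Hence the stable points form an open set, on which the conjugacy class of the maximal tori of $G_q^0$ is locally constant.

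Given a maximal torus $T\subset H$, we identify $\tf^*$ with $(\h^*)^T$. For a closed Weyl chamber $C\subset\tf^*$, let
\begin{equation}\label{eq:psi}
\psi\colon G\times_HS\to C
\end{equation}
be the $G$-invariant map with $\psi([1,\mu^{-1}(\nu)])=\nu$ for $\nu\in B\cap C$.

\subsection{Cross-sections}
The following is a version of the symplectic cross-section theorem; compare \cite{AMM} and \cite[Appendix B]{MT}.

\begin{proposition}\label{prop:cross}
Suppose $\Q=G\times_HS$ for a slice $(S,\mu)$, and fix a $G$-invariant splitting. Then
\[ M\ \mapsto\ Y=\Phi^{-1}(S),\qquad \omega_Y=\omega|_Y+\Phi^*\varpi, \]
is an equivalence from $\Q$-spaces to Hamiltonian $H$-manifolds with moment map in $B$. The moment map of $Y$ is $\mu\circ\Phi$.
\end{proposition}
\begin{proof}
We have $M=G\times_HY$. By \eqref{eq:slice}, $\omega_Y$ is closed and $\iota(\xi_Y)\omega_Y=-\dif\la\mu\circ\Phi,\xi\ra$. If $v\in\ker\omega_Y$, this equation gives $T\Phi(v)=0$. Then $\iota_v\omega$ vanishes on $TY$, and by (ii) it vanishes on the orbit directions. So $v=0$ by (iii).

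Conversely, given $Y$, put $M=G\times_HY$ with the induced map $\Phi$. Write $\omega_0=\omega_Y-\Phi^*\varpi$ and $a^\xi=\Phi^*\alpha^\xi$. Condition (ii) forces
\[ \omega(\xi_M+v,\ \xi'_M+v')=\omega_0(v,v')-a^\xi(v')+a^{\xi'}(v)-a^\xi(\xi'_M) \]
for $v,v'\in T_yY$ and $\xi,\xi'\in\g$. This expression is skew by \eqref{eq:pair}. It vanishes if $\xi\in\h$ and $v=-\xi_Y$, by \eqref{eq:pair} and \eqref{eq:slice}. Hence it defines a $G$-invariant 2-form satisfying (ii). The invariant form $\dif\omega+\Phi^*\eta$ is horizontal by \eqref{eq:inv}, and it vanishes on $Y$, so it is zero. Finally, along $Y$ the kernel of $T\Phi$ is tangent to $Y$, so (iii) follows from the nondegeneracy of $\omega_Y$.
\end{proof}

\subsection{Fixed points of a torus}
Let $T\subset G$ be a compact torus, with centralizer $Z$. The group $N_G(T)/Z$ is finite (Appendix, \ref{it:max}), and we fix an inner product on $\tf^*$ invariant under it. The tangent spaces of the fixed point manifold $\Q^T$ are spanned by the $\zeta_\Q$ with $\zeta\in\dd^T$. Define $\theta\in\Omega^1(\Q^T,\tf^*)$ by letting $\la\theta,\xi\ra$ be the pullback of $\alpha^\xi$. By \eqref{eq:pair},
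\begin{equation}\label{eq:theta}
\la\theta(\zeta_\Q),\xi\ra=\la\zeta,\xi\ra,\qquad \zeta\in\dd^T,\ \xi\in\tf.
\end{equation}
Thus $\theta$ is independent of the splitting, and $N_G(T)$-equivariant. It is closed because $[\dd^T,\dd^T]$ is orthogonal to $\tf$. It vanishes along $Z$-orbits because $\g$ is isotropic.

\begin{lemma}\label{lem:flat}
Let $q$ be stable, with $T$ a maximal torus of $G_q^0$, and let $(S,\mu)$ be a slice at $q$.
\begin{enumerate}[label=(\alph*)]
\item The map $Z/T\times(B\cap\tf^*)\to\Q^T$, $(zT,\nu)\mapsto z\cdot\mu^{-1}(\nu)$, is a local diffeomorphism. It pulls $\theta$ back to $\dif\nu$.
\item Let $f_1,f_2$ be smooth maps into $\Q^T$ with $f_1^*\theta=f_2^*\theta$ and $f_1(x)=f_2(x)=q$. Then $f_1=z\cdot f_2$ near $x$, for a smooth $Z$-valued map $z$ with $z(x)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
At a point of $S^T$, the $T$-invariant part of the tangent space to $G\times_HS$ is $\g^T/\tf\oplus\tf^*$. This gives the first claim of (a), and the second follows from \eqref{eq:slice}. For (b), write $f_j=z_j\cdot\mu^{-1}(\nu_j)$ with $z_j(x)=1$. Then $\dif\nu_1=\dif\nu_2$, so $\nu_1=\nu_2$ and we can take $z=z_1z_2^{-1}$.
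\end{proof}

\begin{lemma}\label{lem:transition}
Let $(S_j,\mu_j)$, $j=1,2$, be slices whose groups $H_j$ both have $T$ as a maximal torus, with maps $\psi_j$ as in \eqref{eq:psi}. Suppose $p_j\in G\times_{H_j}S_j$ have the same image $y\in\Q$. Then, as germs at $y$,
\[ \psi_2-\psi_2(p_2)=w\big(\psi_1-\psi_1(p_1)\big)\qquad\text{for some }w\in N_G(T)/Z. \]
\end{lemma}
\begin{proof}
Write $p_j=[g_j,s_j]$ with $\nu_j=\mu_j(s_j)$ in the chamber $C_j$. The group $G^0_{s_j}$ has a unique Weyl chamber $C_j'$ such that $C_j$ agrees with $\nu_j+C_j'$ near $\nu_j$. The element $n=g_2^{-1}g_1$ takes $s_1$ to $s_2$. Multiplying $g_1$ on the right by an element of $G^0_{s_1}$, we may assume that $n$ normalizes $T$ and that its class $w$ takes $C_1'$ to $C_2'$.

We must compare the germs of $\psi_1$ and $\psi_2\circ n$ at $s_1$. Both are constant along the $\g$-action. It therefore suffices to compare them at the points $\mu_1^{-1}(\nu_1+\nu)$ with small $\nu\in C_1'$. By Lemma \ref{lem:flat},
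\[ n\cdot\mu_1^{-1}(\nu_1+\nu)=z(\nu)\cdot\mu_2^{-1}(\nu_2+w\nu) \]
with $z(\nu)\in Z$ close to $1$. The value of $\psi_2$ at this point is $\nu_2+w\nu$.
\end{proof}

\section{The chamber of a complete target}\label{sec:chamber}
From now on $\Q$ is complete. Fix a stable point $q_0$ and a maximal torus $T\subset G_{q_0}^0$.

\subsection{A global section}
The metric is nondegenerate on $\dd^T$. Hence there is a linear map $\sigma\colon\tf^*\to\dd^T$ with $\la\sigma(\lambda),\xi\ra=\la\lambda,\xi\ra$ for $\xi\in\tf$. Define
\[ e\colon\tf^*\to\Q^T \]
by letting $e(\lambda)$ be the image of $q_0$ under the time-one flow of $\sigma(\lambda)_\Q$. The form $e^*\theta$ is closed, and by \eqref{eq:theta} its integral along the segment $[0,\lambda]$ is $\lambda$. Therefore
\begin{equation}\label{eq:e}
e^*\theta=\dif\lambda.
\end{equation}
Put $H_\lambda=G^0_{e(\lambda)}$. Its Lie algebra is $\g\cap\exp(-\on{ad}\sigma(\lambda))\dd_{q_0}$. It follows that
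\[ \Sigma=\{\lambda\in\tf^*\colon \dim H_\lambda>\dim T\} \]
is the common zero set of finitely many real-analytic functions on $\tf^*$.

Let $\Omega$ be the set of all $\lambda$ such that $H_\lambda$ is compact with maximal torus $T$. Let $\lambda\in\Omega$, and take a slice at $e(\lambda)$. By \eqref{eq:e} and Lemma \ref{lem:flat}, for small $\nu\in\tf^*$ we have
\begin{equation}\label{eq:local}
e(\lambda+\nu)=z(\nu)\cdot\mu^{-1}(\nu),\qquad H_{\lambda+\nu}=z(\nu)\,(H_\lambda)_\nu\,z(\nu)^{-1},
\end{equation}
with $z(\nu)\in Z$ smooth. So $\Omega$ is open. Near $\lambda$, the set $\Sigma$ is the union of the hyperplanes $\lambda+\ker\beta^\vee$, where $\beta$ runs over the roots of $H_\lambda$. By analyticity,
\begin{equation}\label{eq:hyper}
\lambda+\ker\beta^\vee\subset\Sigma\qquad\text{for all }\lambda\in\Omega\text{ and all roots }\beta\text{ of }H_\lambda.
\end{equation}

Choose a connected component $A$ of $\tf^*\setminus\Sigma$ with $0\in\ol A$. We call
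\[ U=\ol A\cap\Omega \]
the \emph{chamber}. Let $\lambda\in U$. By \eqref{eq:hyper}, the connected set $A$ lies in $\lambda+C_\lambda$ for a unique Weyl chamber $C_\lambda$ of $H_\lambda$. The interior of $\lambda+C_\lambda$ is disjoint from $\Sigma$ near $\lambda$. Hence
\begin{equation}\label{eq:cone}
\ol A\subset\lambda+C_\lambda,\qquad\text{with equality near }\lambda.
\end{equation}

\begin{remark}
The chamber need not be convex. Let $G$ be the quaternionic Heisenberg group modulo a lattice in its center, and $\Q=\g^*$. Then $T$ is the 3-dimensional center, and $U$ is the complement of a point in $\tf^*$.
\end{remark}

\subsection{Unfolding the target}
Let $\wt\Q$ be the quotient of $G\times U$ by the relation $(g,\lambda)\sim(gh,\lambda)$ for $h\in H_\lambda$. It comes with maps
\[ \pi\colon\wt\Q\to\Q,\ \ [g,\lambda]\mapsto g\cdot e(\lambda),\qquad \Psi\colon\wt\Q\to U,\ \ [g,\lambda]\mapsto\lambda. \]
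We write $\wt e(\lambda)=[1,\lambda]$, and $\wt\Q_V=\Psi^{-1}(V)$ for $V\subset U$.

\begin{proposition}\label{prop:unfold}
The space $\wt\Q$ is a moment map target, in such a way that $\pi$ is a local diffeomorphism. The group $G$ acts properly on it, with connected stabilizers and with orbit space $U$. For $\lambda\in U$, a sufficiently small slice at $e(\lambda)$, and $V=\lambda+(B\cap C_\lambda)$, we have
\begin{equation}\label{eq:chart}
\wt\Q_V\cong G\times_{H_\lambda}S,\qquad \Psi=\lambda+\psi.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:cone}, $V$ is open in $U$. The map
\[ G\times V\to G\times_{H_\lambda}S,\qquad (g,\lambda+\nu)\mapsto[g\,z(\nu),\,\mu^{-1}(\nu)] \]
is proper and surjective. By \eqref{eq:local}, its fibers are the equivalence classes. This gives the homeomorphism \eqref{eq:chart}, under which $\pi$ becomes the natural map to $\Q$. So $\pi$ is a local homeomorphism, and we pull back the smooth structure and the $\dd$-action. The space $\wt\Q$ is Hausdorff and the action is proper, because this holds over each $V$ and $U$ is Hausdorff.
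\end{proof}

\subsection{Lifting of paths}
For the rest of this section, $X\subset\Q$ is a closed, connected, $G$-invariant subset containing $q_0$, on which $G$ acts properly. All points of $X$ are stable, and the maximal tori of their stabilizers are conjugate to $T$. In particular,
\begin{equation}\label{eq:XOmega}
e^{-1}(X)\subset\Omega.
\end{equation}

\begin{proposition}\label{prop:lift}
Every smooth path in $\Q$ with image in $X$ lifts to $\wt\Q$, with any prescribed initial point.
\end{proposition}
\begin{proof}
Let $x\colon[0,1]\to X$ be such a path. Since $\pi$ is a local diffeomorphism, it suffices to show that a lift $\wt x(t)=[g(t),\lambda(t)]$ over $[0,1)$ extends to $t=1$.

We first show that $\lambda(t)$ is bounded. Translating the path by an element of $G$, we may assume that $T$ is a maximal torus of $H=G^0_{x(1)}$. Take a slice at $x(1)$. For $t$ close to $1$, lift $x(t)$ to a smooth path in $G\times_HS$, and let $\nu(t)$ be its image under $\psi$. The quotient map from $\h^*$ to the Weyl chamber is Lipschitz, so $\nu$ is Lipschitz. By \eqref{eq:chart} and Lemma \ref{lem:transition}, for each such $t<1$ we have
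\[ |\lambda(t')-\lambda(t)|=|\nu(t')-\nu(t)|\qquad\text{for all $t'$ close to $t$.} \]
Thus $\lambda$ is Lipschitz near $1$, and bounded.

Choose $t_n\to1$ such that $\lambda(t_n)$ converges, with limit $\lambda\in\ol A$. The points $e(\lambda(t_n))=g(t_n)^{-1}x(t_n)$ lie in the closed set $X$. So $e(\lambda)\in X$, and $\lambda\in U$ by \eqref{eq:XOmega}. Since the action on $X$ is proper, a subsequence of $g(t_n)$ converges to some $g$. Along it, $\wt x(t_n)$ converges to the point $[g,\lambda]$ over $x(1)$. The local lift of $x$ through this point agrees with $\wt x$ at some $t_n$, hence on $[t_n,1)$.
\end{proof}

\section{Convexity}\label{sec:convex}
Let $M$ be a connected proper $\Q$-space. We apply Section \ref{sec:chamber} to $X=\Phi(M)$, with any base point $q_0\in X$. Let $\wt M$ be a connected component of the nonempty manifold $M\times_\Q\wt\Q$. It is $G$-invariant, since $G$ is connected. With the pullback of $\omega$, it is a proper $\wt\Q$-space, with moment map $\wt\Phi\colon\wt M\to\wt\Q$.

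\begin{theorem}[Convexity Theorem]\label{th:convex}
Let $\Q$ be a complete moment map target for an arbitrary Manin pair, and $M$ a connected proper $\Q$-space. Then:
\begin{enumerate}[label=(\alph*)]
\item The map $\wt M\to M$ is a covering.
\item The set $\Delta=\Psi(\wt\Phi(\wt M))$ is a closed, convex, locally polyhedral subset of $\tf^*$, and the fibers of $\wt\Phi$ are connected.
\item $\Phi(M)=G\cdot e(\Delta)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The map $\wt M\to M$ is a local diffeomorphism. By Proposition \ref{prop:lift}, it lifts all smooth paths. The pullback of a complete Riemannian metric on $M$ is therefore geodesically complete, and the map is a covering. Being surjective, it also gives (c).

(b) Consider the map $f\colon\wt M/G\to\tf^*$ induced by $\Psi\circ\wt\Phi$. It takes values in $E=\ol A\cap e^{-1}(X)$. This set is closed in $\tf^*$, and contained in $U$ by \eqref{eq:XOmega}. For compact $C\subset E$, the set $f^{-1}(C)$ is the image of the compact set $\wt\Phi^{-1}(\wt e(C))$. So $f$ is proper.

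Let $N$ be the quotient of $\wt M/G$ obtained by collapsing each connected component of each fiber of $f$ to a point. Then $N$ is connected, and the induced map $\ol f\colon N\to\tf^*$ is proper.

Let $\lambda\in E$ and take a chart \eqref{eq:chart}, with $H=H_\lambda$. By Proposition \ref{prop:cross}, the part of $\wt M$ over $V$ is $G\times_HY$, where $Y$ is a Hamiltonian $H$-manifold whose moment map is proper as a map into $B$. Let $Y_j$ be the connected components of $Y$. By Kirwan's theorem (Appendix, \ref{it:kirwan}), $f$ maps $Y_j/H$ properly and with connected fibers onto a convex, locally polyhedral set $\Delta_j\subset V$. Hence the part of $N$ over $V$ is homeomorphic to the disjoint union of the $\Delta_j$. It follows that $N$ is Hausdorff, and that every point has an open neighborhood which $\ol f$ maps homeomorphically onto a convex set.

By the local-to-global principle (Appendix, \ref{it:ltg}), $\ol f$ is a homeomorphism onto a closed convex set, which is $\Delta$. Near each of its points, $\Delta$ agrees with one of the $\Delta_j$, so it is locally polyhedral. Finally, injectivity of $\ol f$ means that $\wt\Phi^{-1}(\wt e(\lambda))/H_\lambda$ is connected. Since $H_\lambda$ is connected, so is $\wt\Phi^{-1}(\wt e(\lambda))$.
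\end{proof}

\begin{remark}\label{rem:inj}
If $M$ is simply connected, then $\wt M=M$. If $\pi$ is injective over $X$, then $\wt M=M$, the fibers of $\Phi$ itself are connected, and $e$ identifies $\Delta$ with $\Phi(M)/G$.
\end{remark}

\section{Equivalence with compact groups}\label{sec:equiv}

\subsection{Standard targets}\label{subsec:standard}
Let $K_0$ be a compact connected Lie group. Let $K_1$ be a compact simply connected Lie group with an automorphism $\tau$, and with an inner product on $\kk_1$ that is invariant under $K_1$ and $\tau$. Let $K$ be the quotient of $K_0\times K_1$ by a finite central subgroup whose elements are fixed by $\tau$. Then $K$ acts on
\[ \Q'=\kk_0^*\times K_1 \]
by the coadjoint action and by twisted conjugation, $y\mapsto ky\tau(k)^{-1}$. This is a complete target for the Manin pair
\[ \big((\kk_0^*\rtimes\kk_0)\oplus(\ol\kk_1\oplus\kk_1),\ \kk_0\oplus\on{graph}(\tau)\big). \]
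We call it a \emph{standard target}.

We need the description of twisted conjugacy classes; see \cite[Section 4]{Kn2} and \cite{Me}. Suppose $K_1$ is simple and $\tau$ is a diagram automorphism. Let $T_1$ be the identity component of the $\tau$-fixed part of the maximal torus. There is a reduced affine root system on $\tf_1$ with the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item The exponential map identifies a closed alcove with the space of twisted conjugacy classes.
\item For $a$ in this alcove, the stabilizer of $\exp a$ is connected, with maximal torus $T_1$. Its roots are the linear parts of the affine roots that vanish at $a$.
\item\label{it:T3} The linear parts of the affine roots are the restrictions of the roots of $K_1$. The corresponding coroots span the integral lattice of $T_1$.
\end{enumerate}
Every Dynkin diagram of affine type arises in this way \cite[Chapters 7 and 8]{Kac}.

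\subsection{Bimodules}
Let $\Q_1$ and $\Q_2$ be targets for groups $G$ and $K$, respectively, which act properly. Fix invariant splittings. A \emph{bimodule} is a $\Q_1^{\on{op}}\times\Q_2$-space $P$ whose moment map $(\Phi_1,\Phi_2)$ makes it a principal $K$-bundle over $\Q_1$ and a principal $G$-bundle over $\Q_2$. This is a Morita equivalence of the quasi-symplectic groupoids $G\ltimes\Q_1$ and $K\ltimes\Q_2$, in the sense of Xu \cite{Xu}. It induces an equivalence between $\Q_1$-spaces and $\Q_2$-spaces,
\begin{equation}\label{eq:transfer}
M\ \mapsto\ M'=(M\times_{\Q_1}P)/G.
\end{equation}
The 2-form on $M'$ is induced by the sum of the 2-forms on $M$ and $P$, which is $G$-basic on the fiber product by (ii).

\begin{theorem}[Equivalence Theorem]\label{th:equiv}
In the setting of Theorem \ref{th:convex}, there exist a standard target $\Q'$, whose orbit space is a polyhedron $U'\subset\tf^*$, a set $V\supset\Delta$ which is open in both $U$ and $U'$, and a bimodule between $\wt\Q_V$ and $\Q'_V$ which induces the identity on $V$.

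The bimodule takes $\wt M$ to a connected $\Q'$-space $M'$ for the compact group $K$, with a proper moment map whose image in $U'$ is $\Delta$. The orbit spaces $\wt M/G$ and $M'/K$ are identified, and so are the reduced spaces at every point of $\Delta$.
\end{theorem}

The construction of the bimodule occupies the next three subsections. It uses only the following data: a set $X$ as in Section \ref{sec:chamber}, and a closed convex set $\Delta\subset\tf^*$ with $\Delta\subset U$ and $e(\Delta)\subset X$.

\subsection{The walls}
Let $\Lambda=\ker(\exp)\subset\tf$. We regard roots as elements of the dual lattice, so that coroots lie in $\Lambda$. A \emph{wall} is a hyperplane $\Pi=\lambda+\ker\beta^\vee$, where $\lambda\in\Delta$ and $\beta$ is a simple root of $H_\lambda$ for the chamber $C_\lambda$. It is the zero set of the affine function $\ell=\la\,\cdot-\lambda,\beta^\vee\ra$. By \eqref{eq:cone}, $\ell\ge0$ on $\ol A$, and $\ol A$ contains an open subset of $\Pi$. The reflection $s(\nu)=\nu-\ell(\nu)\beta$ is orthogonal, because its linear part lies in $N_G(T)/Z$.

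\begin{lemma}\label{lem:angle}
If $\Pi\neq\Pi'$ are walls, with roots $\beta$ and $\beta'$, then $\la\beta,\beta'^\vee\ra\le0$.
\end{lemma}
\begin{proof}
Suppose the two walls arise at $\lambda,\lambda'\in\Delta$, and let $n\in H_\lambda$ represent the linear part of the reflection $s$ in $\Pi$. Let $\lambda_t$ be the segment from $\lambda$ to $\lambda'$, and consider the paths
\[ c_1(t)=e(s\lambda_t),\qquad c_2(t)=n\cdot e(\lambda_t) \]
in $\Q^T$. They start at the same point, $c_2$ lies in $X$, and $c_1^*\theta=c_2^*\theta$ by \eqref{eq:e}. The set of $t$ with $c_1(t)\in Z\cdot c_2(t)$ is open, by Lemma \ref{lem:flat}. It is closed, because $X$ is closed and $G$ acts properly on $X$. Hence $e(s\lambda')=zn\cdot e(\lambda')$ for some $z\in Z$. So $s\lambda'\in\Omega$, and $H_{s\lambda'}$ is the conjugate of $H_{\lambda'}$ by $zn$. Now \eqref{eq:hyper} gives $s\Pi'\subset\Sigma$.

The hyperplane $s\Pi'$ is the zero set of
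\[ \ell'\circ s=\ell'-\la\beta,\beta'^\vee\ra\,\ell. \]
This function is positive at generic points of $\ol A\cap\Pi$. If $\la\beta,\beta'^\vee\ra>0$, it is negative at generic points of $\ol A\cap\Pi'$. It then vanishes somewhere on the connected set $A$, contradicting $A\cap\Sigma=\emptyset$.
\end{proof}

A Euclidean space contains only finitely many unit vectors with pairwise non-acute angles. So there are finitely many walls $\Pi_i$, $i\in I$.

If $\lambda\in\Delta\cap\Pi_i$, then $\Pi_i$ arises from a simple root of $H_\lambda$. Indeed, $\ell_i\ge0$ on $\lambda+C_\lambda$, so the linear part of $\ell_i$ is a non-negative combination of the simple coroots at $\lambda$. If $\Pi_i$ were not one of the walls arising at $\lambda$, Lemma \ref{lem:angle} would show that this linear part has non-positive square norm. By \eqref{eq:local}, the simple root belonging to $\Pi_i$ is locally constant on the convex set $\Delta\cap\Pi_i$. It is therefore constant; call it $\beta_i$. Put
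\[ U'=\{\lambda\in\tf^*\colon\ell_i(\lambda)\ge0\text{ for all }i\}\supset\ol A. \]
By \eqref{eq:local} and \eqref{eq:cone}, $\Delta$ has a neighborhood $V_0$ that is open in both $U$ and $U'$, and such that
\begin{equation}\label{eq:roots}
\text{the simple roots of $H_\lambda$ are the $\beta_i$ with $\ell_i(\lambda)=0$},\qquad\lambda\in V_0.
\end{equation}

\subsection{The standard model}
\begin{lemma}\label{lem:model}
There exist a standard target $\Q'$ for a group $K\supset T$, and a map $e'\colon\tf^*\to\Q'^{\,T}$ constructed as in Section \ref{sec:chamber}, such that $e'$ identifies $U'$ with $\Q'/K$. For $\lambda\in U'$, the stabilizer $H'_\lambda$ of $e'(\lambda)$ is connected, with maximal torus $T$, and its simple roots are the $\beta_i$ with $\ell_i(\lambda)=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:angle}, the integers $\la\beta_j,\beta_i^\vee\ra$ form a generalized Cartan matrix. The Gram matrix of the $\beta_i$ is a positive semidefinite symmetrization of it. Hence each indecomposable block $J\subset I$ is of finite or affine type \cite[Proposition 4.9]{Kac}. Let $\tf_J$ be the span of the coroots in $J$, and $\tf_c$ the common kernel of all the $\beta_i$. Then $\tf=\tf_c\oplus\bigoplus_J\tf_J$, and $U'$ is the product of $\tf_c^*$ with sets $U'_J\subset\tf_J^*$. The linear relations among the coroots of a block are determined by its Cartan matrix.

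If $J$ is of finite type, let $K_J$ be the compact simply connected group with these simple roots and coroots. Then $U'_J$ is a translate of its Weyl chamber. Take $\kk_J^*$ as the target, and let $e'$ be the corresponding translation.

If $J$ is of affine type, choose a simple group $K_J$ and a diagram automorphism as in Section \ref{subsec:standard}, giving the same Cartan matrix. This identifies $\tf_J$ with $\tf_1$, matching roots and coroots. An invariant inner product identifies $\tf_J$ with $\tf_J^*$, and then $\exp^*\theta=\dif\lambda$, by \eqref{eq:theta} applied to $\zeta\in0\oplus\tf_J$. The alcove and $U'_J$ are simplices with the same inward conormals $\beta_i^\vee$. After rescaling the inner product, they are translates of each other. Take $K_J$ as the target, and let $e'$ be this translation followed by $\exp$.

Let $K_0$ be the product of the torus $\tf_c/(\Lambda\cap\tf_c)$ with the groups $K_J$ of finite type, and $K_1$ the product of the remaining $K_J$. The product $\Q'$ of the targets has all the required properties for the group $K_0\times K_1$, except that the torus is $\tf/\Lambda_0$, where
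\[ \Lambda_0=(\Lambda\cap\tf_c)+\sum_i\Z\beta_i^\vee. \]
The finite subgroup $\Lambda/\Lambda_0$ of this torus lies in the kernel of all the $\beta_i$. By \ref{it:T3} it is central in $K_0\times K_1$, and it is fixed by $\tau$. Let $K$ be the quotient by this subgroup.
\end{proof}

For this target the chamber is $U'$, and $\pi$ is a bijection. So $\Q'$ has charts of the form \eqref{eq:chart}. For $\lambda\in V_0$, the groups $H_\lambda$ and $H'_\lambda$ have the same root datum by \eqref{eq:roots}. They are therefore isomorphic, by an isomorphism that is the identity on $T$.

\subsection{Gluing of bimodules}
For $V\subset V_0$ open, a \emph{bimodule over $V$} will mean a bimodule between $\wt\Q_V$ and $\Q'_V$ for which the two maps to $V$ agree.

\begin{lemma}\label{lem:gerbe}
Bimodules exist locally on $V_0$, and any two are locally isomorphic.
\end{lemma}
\begin{proof}
Let $\lambda\in V_0$, and identify $H=H_\lambda$ with $H'_\lambda$. Take charts \eqref{eq:chart} on both sides with the same ball $B$. By Proposition \ref{prop:cross}, the $\wt\Q_V^{\on{op}}\times\Q'_V$-spaces correspond to Hamiltonian $H\times H$-manifolds with moment map in $B\times B$. Consider $H\times B\subset T^*H$, with the action and moment map
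\begin{equation}\label{eq:cotangent}
(h_1,h_2)\cdot(h,\nu)=(h_1hh_2^{-1},\,h_2\cdot\nu),\qquad (h,\nu)\mapsto(-h\cdot\nu,\ \nu).
\end{equation}
Its symplectic form is, up to sign, $\dif\la\nu,h^{-1}\dif h\ra$. The corresponding space is a bimodule over $V$.

Now let $P$ be any bimodule over $V$, with cross-section $Y_P$. Each component of the moment map makes $Y_P$ a principal $H$-bundle over $B$, and the two components have the same zero level set $F$. Thus each factor $H$ acts freely and transitively on $F$. As an orbit in the zero level set, $F$ is isotropic, and hence Lagrangian by dimension. By the equivariant Lagrangian neighborhood theorem, $Y_P$ is isomorphic near $F$ to $T^*F$. This is the model \eqref{eq:cotangent}, with the second action twisted by an automorphism $\kappa$ of $H$. Since the two maps to $V$ agree, $\kappa$ acts trivially on $\h^*/H$. Up to an inner automorphism it is then the identity on $T$, so $\kappa$ is inner. Hence $Y_P$ is isomorphic to \eqref{eq:cotangent} over a smaller ball.
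\end{proof}

Let $\ca C^\infty$ be the sheaf of functions on $V_0$ whose pullback to $\wt\Q$ is smooth. It is a fine sheaf, since $G$ acts properly. Let $\ca C$ be the sheaf of functions which, near each point $\lambda$, have the form $\varphi+\xi$. Here $\varphi\in\ca C^\infty$, and $\xi\in\tf$ is a linear function such that $\exp\xi$ is central in $H_\lambda$. For $\phi\in\ca C$, the differential $\dif\phi$ is a continuous $\tf$-valued function. Let $\ca L$ be the sheaf of $T$-valued functions that are locally of the form $\exp(\dif\phi)$ with $\phi\in\ca C$.

\begin{lemma}\label{lem:aut}
The sheaf of automorphisms of any bimodule is canonically isomorphic to $\ca L$.
\end{lemma}
\begin{proof}
An automorphism preserves the fibers of the principal $G$-bundle $\Phi_2$, and it commutes with $G\times K$. It therefore has the form $p\mapsto f(\Phi_1(p))\cdot p$, for an equivariant map $f\colon\wt\Q_V\to G$ with $f(x)\in G_x$. It is determined by the function $\lambda\mapsto f(\wt e(\lambda))$, which takes values in the center of $H_\lambda$, hence in $T$. This description is compatible with isomorphisms of bimodules.

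To see which functions occur, use the model \eqref{eq:cotangent} at $\lambda$. There the map is $(h,\nu)\mapsto(hf(\nu),\nu)$, where $f\colon B\to H$ is equivariant and $f(\nu)\in H_\nu$. By \eqref{eq:local}, the associated $T$-valued function is $\lambda+\nu\mapsto f(\nu)$. The map changes $\la\nu,h^{-1}\dif h\ra$ by $\la\nu,f^{-1}\dif f\ra$, so it is symplectic if and only if this 1-form is closed.

The element $f(0)$ is central. Near $0$ we have $f=f(0)\exp(u)$, for an equivariant map $u$ into $\h$. Equivariance implies that $u(\nu)$ stabilizes $\nu$, and hence $\la\nu,f^{-1}\dif f\ra=\la\nu,\dif u\ra$. This form is closed if and only if $u$, regarded as a 1-form on $\h^*$, is closed. That is, $u=\dif\varphi$ for an invariant function $\varphi$. Conversely, the same calculation shows that $f=c\exp(\dif\varphi)$ defines an automorphism, for every central $c$ and invariant $\varphi$.
\end{proof}

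\begin{lemma}\label{lem:vanish}
$H^2(\Delta,\ca L)=0$.
\end{lemma}
\begin{proof}
There are exact sequences of sheaves on $V_0$,
\begin{gather*}
0\to\Lambda\oplus\R\to\ca C\to\ca L\to0,\\
0\to\ca C^\infty\to\ca C\to\textstyle\bigoplus_i\Z_{\Pi_i}\to0.
\end{gather*}
In the first, $\Lambda\oplus\R$ is the constant sheaf of affine functions with slope in $\Lambda$. In the second, $\Z_{\Pi_i}$ is the constant sheaf on $\Pi_i\cap V_0$, and $\phi$ is mapped to the restrictions of $\la\beta_i,\dif\phi\ra$ to the walls.

To check the second sequence at $\lambda$, write $\phi=\varphi+\xi$. The function $\varphi$ extends to a Weyl group invariant function, so $\la\beta_i,\dif\phi\ra=\la\beta_i,\xi\ra$ on $\Pi_i$. By \eqref{eq:roots}, $\exp\xi$ is central exactly when these numbers are integers. All integer values occur, since the simple roots are linearly independent. If they all vanish, then $\xi$ is central in $\h_\lambda$, and so $\xi\in\ca C^\infty$.

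Now restrict to $\Delta$. The sets $\Delta$ and $\Delta\cap\Pi_i$ are convex, and $\ca C^\infty$ is fine. The second sequence gives $H^2(\Delta,\ca C)=0$. Since $H^3(\Delta,\Lambda\oplus\R)=0$, the first sequence gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:equiv}]
Bimodules can be glued along isomorphisms that satisfy the cocycle condition. By Lemmas \ref{lem:gerbe} and \ref{lem:aut}, they form a gerbe on $V_0$ with band $\ca L$. By Lemma \ref{lem:vanish}, its class in $H^2(V_0,\ca L)$ vanishes on some neighborhood $V$ of $\Delta$. Hence there is a bimodule $P$ over $V$ (Appendix, \ref{it:gerbe}).

Define $M'$ from $\wt M$ by \eqref{eq:transfer}. The fiber product $\wt M\times_{\wt\Q}P$ is a principal $K$-bundle over $\wt M$ and a principal $G$-bundle over $M'$. So $M'$ is connected, and $M'/K=\wt M/G$ as spaces over $\Delta$. This space maps properly to $\tf^*$ and $K$ is compact, so the moment map of $M'$ is proper.

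Near $\lambda\in\Delta$, let $Y$ be the cross-section of $\wt M$. By \eqref{eq:cotangent}, the cross-section of $M'$ is $(Y\times_B(H\times B))/H$. Restricting to $h=1$ identifies it with $Y$ as a Hamiltonian $H$-manifold. The reduced spaces of $\wt M$ and $M'$ at $\lambda$ are thus both equal to the symplectic quotient of $Y$ at $0$.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{Compact groups}
\begin{corollary}
Let $G$ be compact, and let $\Q$ be a complete, connected, simply connected target. Then $\Q$ is Morita equivalent to a standard target. For every connected $\Q$-space with proper moment map, the fibers of $\Phi$ are connected and $\Phi(M)/G$ is convex.
\end{corollary}
\begin{proof}
Take $X=\Q$. Then $U=\ol A$, so $\wt\Q$ is connected. By Proposition \ref{prop:lift}, $\pi$ is a covering, hence a diffeomorphism. The second claim now follows from Remark \ref{rem:inj}. The set $\ol A$ is closed, connected and locally convex, hence convex. So Section \ref{sec:equiv} applies with $\Delta=\ol A$. The set $\ol A$ is then open and closed in $U'$, which gives $V=U=U'$.
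\end{proof}

For $\Q=G_\C/G$ the standard target is $\g^*$, and one recovers the equivalence of \cite{Al}. The corollary applies equally to the quotient of $G_\C$ by any connected closed Lagrangian subgroup, when $G$ is simply connected.

\subsection{Ordinary moment maps}
Let $G$ be any connected Lie group. Let $G_c$ be a maximal compact subgroup, with maximal torus $T_c$ and closed Weyl chamber $\tf_+^*$. Embed $\tf_c^*\subset\g_c^*$ into $\g^*$ by means of a $G_c$-invariant complement to $\g_c$.

\begin{corollary}
Let $M$ be a connected Hamiltonian $G$-manifold, such that the action and the moment map $\Phi\colon M\to\g^*$ are proper. Then every coadjoint orbit in $\Phi(M)$ meets $\tf^*_+$ exactly once, the set $\Phi(M)\cap\tf_+^*$ is convex and locally polyhedral, and the fibers of $\Phi$ are connected.
\end{corollary}
\begin{proof}
Here $\Q=\g^*$, and $\theta$ is the differential of the restriction map $(\g^*)^T\to\tf^*$. Let $x\in X\cap\Q^T$. The orbit $Z\cdot x$ is open in the fiber of this map by Lemma \ref{lem:flat}, and closed by properness. It is therefore the whole fiber, which is an affine space. Since $Z$ is connected, so is the stabilizer $Z_x$, and hence $Z_x=T$. As $Z/T$ is contractible, $T$ is a maximal torus of $G$. After conjugation we may assume that $T=T_c$ and $q_0\in\tf^*$, and we take $e(\lambda)=q_0+\lambda$. The root hyperplanes of $G_c$ lie in $q_0+\Sigma$. So we may also assume that $q_0+\ol A\subset\tf^*_+$.

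Suppose $g\cdot x=x'$ with $x,x'\in X\cap\tf^*_+$. Multiplying $g$ by an element of $G_x^0$, we may assume that it normalizes $T$. Then $g=nz$ with $n\in N_{G_c}(T)$ and $z\in Z$. Restricting to $\tf$ gives $n\cdot x=x'$, and hence $x=x'$. So $n$ lies in the connected group $(G_c)_x$, and $z\in Z_x=T$. This shows $g\in G_x^0$. Thus each orbit in $X$ meets $\tf^*_+$ at most once, and $\pi$ is injective over $X$. Now apply Theorem \ref{th:convex} and Remark \ref{rem:inj}.
\end{proof}

\subsection{Fusion products for $\on{U}(p,q)$}
Let $n=p+q$, $D=\on{GL}(n,\C)$ with the metric $\on{Im}\on{tr}(\zeta\zeta')$, and $G=\on{U}(p,q)$. Put $J=\on{diag}(I_p,-I_q)$. The map $d\mapsto dJd^*$ identifies $D/G$ with the space of Hermitian matrices of signature $(p,q)$. The \emph{expanding} matrices
\[ \ca S=\{d\in D\colon dJd^*-J\text{ is positive definite}\} \]
form a semigroup. A positive definite matrix can be diagonalized by an element of $G$. Hence every $d\in\ca S$ lies in $G\exp(\lambda)G$ for a unique real diagonal matrix $\lambda=\lambda(d)$ with
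\[ \lambda_1\ge\cdots\ge\lambda_p>0>\lambda_{p+1}\ge\cdots\ge\lambda_n. \]

\begin{corollary}
For $d_1,\dots,d_r\in\ca S$, the set
\[ \{\lambda(d_1g_1d_2\cdots g_{r-1}d_r)\colon g_1,\dots,g_{r-1}\in\on{U}(p,q)\} \]
is closed, convex and locally polyhedral.
\end{corollary}
\begin{proof}
The orbits $\ca O_j=Gd_jG/G$ are $D/G$-spaces. By \cite[Section 6]{MT}, so is their fusion product
\[ M=(Gd_1G\times_G\cdots\times_GGd_rG)/G,\qquad \Phi([x_1,\dots,x_r])=x_1\cdots x_rG. \]
It is connected. The group $G$ acts properly on the positive definite matrices, preserving the determinant, so each $\ca O_j$ is closed. Hence the partial products $h_j=(x_1\cdots x_j)J(x_1\cdots x_j)^*$ embed $M$ as a closed subset of $(D/G)^r$. They satisfy
\[ J<h_1<\cdots<h_r, \]
and each $\det h_j$ is constant on $M$. If $h_r$ stays in a compact set, then all $h_j$ stay in a compact subset of $D/G$. So $\Phi$ is proper. The action is proper because $h_1-J$ is an equivariant map to positive definite matrices.

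Let $T$ be the diagonal torus of $G$, and choose $q_0=J\exp(2\lambda_0)\in\Phi(M)$ with the entries of $\lambda_0$ in decreasing order. Identify $\tf^*$ with the real diagonal matrices so that $e(\lambda)=J\exp(2\lambda_0+2\lambda)$. The stabilizer of this point is the centralizer of $\lambda_0+\lambda$ in $G$. We may therefore take $\lambda_0+A$ to be the set of strictly decreasing sequences. By Theorem \ref{th:convex}, the set in question is $\lambda_0+\Delta$.
\end{proof}

For $q=0$ this is the convexity statement in the multiplicative Horn problem for singular values. The linear problem, for sums of pseudo-Hermitian matrices, was studied by Paradan \cite{Pa}.

\subsection{The role of the unfolding}
\begin{example}
Let $G=\Q=T$ be a torus, and $M=T\times T$ its double \cite{AMM}. Then $\wt\Q=\tf^*$, the covering $\wt M=T\times\tf^*$ is infinite, and $\Delta=\tf^*$.
\end{example}

\begin{example}
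Let $\Q=\on{SL}(2,\C)$, as a target for $\dd=\ol{\mathfrak{sl}(2,\C)}\oplus\mathfrak{sl}(2,\C)$ with the metric given by $\on{Im}\on{tr}$. Let $B_-$ and $B_+$ be the groups of lower and upper triangular matrices in $\on{SL}(2,\C)$ with diagonal entries of absolute value one. Then $B_-\times B_+$ is a connected Lagrangian subgroup. The orbit of the identity is the closed set $\{|d_{11}|=1\}\cong S^1\times\C^2$, and its stabilizer is a circle. The $k$-fold cover $M$ of this orbit is a proper $\Q$-space for a connected $k$-fold cover $G$ of $B_-\times B_+$. The nonempty fibers of $\Phi$ have $k$ points, although $\Q$ is simply connected. So the connectedness statement in Theorem \ref{th:convex} cannot be made for $\Phi$ in place of $\wt\Phi$.
\end{example}

\appendix
\section{Background results}

\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item\label{it:max} \emph{Maximal compact subgroups} \cite[Chapter XV, Theorem 3.1]{Ho}. Every compact subgroup of a connected Lie group $G$ lies in a maximal compact subgroup $G_c$. These are connected and conjugate to one another, and $G/G_c$ is $G_c$-equivariantly diffeomorphic to a linear representation. For a torus $T\subset G_c$ with centralizer $Z$ in $G$, the fixed point set $(G/G_c)^T$ is therefore connected, and so is a single $Z^0$-orbit. It follows that $N_G(T)=Z^0N_{G_c}(T)$, that $Z$ is connected, and that $N_G(T)/Z$ is finite.

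\item\label{it:kirwan} \emph{Kirwan's theorem} \cite{Kir}, in the form of \cite[Theorem 1.1 and Remark 5.2]{LMTW}. Let $H$ be a compact connected Lie group, and $Y$ a connected Hamiltonian $H$-manifold whose moment map is proper as a map into an invariant open ball in $\h^*$. Then the moment map has connected fibers, and its image meets a closed Weyl chamber in a convex, locally polyhedral set.

\item\label{it:ltg} \emph{The local-to-global principle} \cite{CDM,HNP}, as a special case of \cite[Theorem 15]{BK}. Let $N$ be a connected Hausdorff space and $f\colon N\to\R^n$ a proper continuous map. Suppose every point has an open neighborhood which $f$ maps homeomorphically onto a convex set. Then $f$ is a homeomorphism onto a closed convex set.

\item\label{it:gerbe} \emph{Gerbes}. Let $\ca L$ be a sheaf of abelian groups on a metrizable space $V_0$. A gerbe with band $\ca L$ has a class in $H^2(V_0,\ca L)$, and it has an object over an open set $V$ if and only if this class vanishes on $V$ \cite[Section 5.2]{Br}. For a closed subset $\Delta$, the group $H^2(\Delta,\ca L)$ is the direct limit of the groups $H^2(V,\ca L)$ over the open neighborhoods $V$ of $\Delta$ \cite[II.4.11]{Go}.
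\end{enumerate}

\end{document}
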